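# The cyclic homology of complete intersections over arbitrary ground rings

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $k$ be a commutative ring, $R=k[x_1,\dots,x_n]$ and $f_1,\dots,f_c\in R$. Let
$$A=R\otimes\Lambda(y_1,\dots,y_c),\qquad \partial y_a=f_a,$$
be the Koszul algebra. If $f$ is a regular sequence, $A$ is a free model of the complete intersection $R/(f)$. Its cyclic homology is then the Shukla cyclic homology of $R/(f)$, which is the ordinary one when $R/(f)$ is flat. Our aim is to compute it from the divided power de Rham algebra
$$M=\Omega_R\otimes\Lambda(y)\otimes\Gamma(dy).$$
This algebra carries the de Rham differential $d$ and a differential $\delta$ induced by $\partial$.

For $k\supset\mathbb Q$ the mixed complex $(M,\delta,d)$ gives the answer [BuV], and one recovers the Feigin–Tsygan description in terms of crystalline cohomology ([FT], [CGG]). For arbitrary $k$, Cortiñas [Co] proved that $(M,\delta)$ still computes Hochschild homology. For cyclic homology he obtained a spectral sequence with crystalline $E^2$ term, and showed that it degenerates when $n\le2$.

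Here we compute the cyclic complex itself, for all $k$, $n$ and $c$. Put $W=\sum t_af_a$. Differential forms in the $t_a$ and $x_j$ act on $M$, and $\delta$ is multiplication by $dW$. We define by an explicit formula with integer coefficients (1.2) a closed odd form
$$H=dW+\Big(\sum_{a'<a}t_a\,dt_{a'}\,df_a\,df_{a'}-\sum_{i<j}d_idW\;d_jW\Big)+\cdots,\qquad d_i=dx_i\,\frac{\partial}{\partial x_i}.\tag{1}$$
The omitted terms are finite in number and have form degree at least $5$. We prove (Theorem 3.0) that
$$HC_*(A)=H_*(M[u^{-1}],\,ud+H),\qquad HC^-_*(A)=H_*(M[[u]],\,ud+H),\tag{2}$$
and likewise for periodic cyclic homology. The comparison map is filtered, so $H$ determines every differential of Cortiñas' spectral sequence.

If $2$ is invertible, (2) comes from a mixed complex with underlying module $M$ (Corollary 3.1). In the periodic theory only a $2$-torsion part of the correction survives (Corollary 3.2). In characteristic $p$ we deduce a finite generation theorem for the cyclic cohomology of artinian complete intersections (Corollary 3.3). The form $H$ cannot in general be replaced by $dW$ (Proposition 3.4). Free chain algebras with generators of degree $\ge2$ are not treated.

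Small integral complexes were known for Hochschild homology [GG], and for cyclic homology in one and two variables ([LL], [L], [Co]). In general, Bhatt–Morrow–Scholze [BMS] and Antieau [A] constructed filtrations on negative and periodic cyclic homology whose layers are derived de Rham complexes. The resulting spectral sequences need not degenerate for smooth projective varieties [ABM]; for degeneration results in mixed characteristic see [Ma]. These filtrations describe the layers, whereas (2) also describes how the layers are glued. The potential $W$ comes from the theory of matrix factorizations, where $ud+dW$ is the known model in characteristic zero ([E], [BW]). Our main tool is the $A_\infty$-structure of Getzler and Jones [GJ].

Section 1 defines $H$ and collects facts about Maurer–Cartan elements. Section 2 encodes a map of polynomial rings by a closed form, and computes this form first modulo $u$ and then with $u$ inverted. Section 3 combines the two computations and gives the applications.

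## 1. Definitions and notations

### 1.0 Cyclic complexes

Gradings are homological, commutative means strictly graded commutative, and $|u|=-2$. We write $C(A)$ for the normalized Hochschild complex. Its chains are written $a_0[a_1|\cdots|a_q]$, its boundary $b$ includes $\partial$, and it is a commutative algebra under the shuffle product. Put
$$CC(A)=(C(A)[u],\,b+uB).$$
A $k[u]$-linear differential on $X[u]$ induces differentials on $X[[u]]$, $X((u))$ and $X[u^{-1}]=X((u))/uX[[u]]$. For $CC(A)$ these compute $HC^-$, $HP$ and $HC$.

The complexes attached to the Koszul algebra are filtered increasingly by *$y$-degree*. This counts the factors $y_a$ and $dy_a$, with $\gamma_i(dy_a)$ counted $i$ times. An *equivalence* is a filtered $k[u]$-linear chain map which, modulo $u$, is a quasi-isomorphism on associated graded complexes. An equivalence is a quasi-isomorphism modulo each $u^r$, and hence on the three complexes above.

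We filter $X[u^{-1}]$ by the sum $p$ of the $y$-degree and the exponent of $u^{-1}$. An equivalence is a filtered quasi-isomorphism for this filtration. On $C(A)[u^{-1}]$ it is the filtration that defines the spectral sequence $E'$ of [Co, 1.3 and 2.2].

### 1.1 Forms

Let $\Omega$ be the algebra of forms on $k[t_1,\dots,t_c,x_1,\dots,x_n]$, graded by
$$|x_j|=0,\quad |dx_j|=1,\quad |t_a|=-2,\quad |dt_a|=-1.$$
The *weight* of a form is its degree in the $t_a$ and $dt_a$. If $\omega$ has weight $w$ and form degree $\ell$, then
$$|u^r\omega|=-1\iff \ell=2w+2r-1.\tag{3}$$
Let $dt_a$ act on $M$ as $\partial/\partial y_a$, and let $t_a$ act by $\gamma_i(dy_a)\mapsto-\gamma_{i-1}(dy_a)$. Then $(M,d)$ is a differential module over $(\Omega,d)$, and $dW$ acts as $\delta$.

### 1.2 The twisting form

Put $d_{<j}=d_1+\dots+d_{j-1}$. For fixed $j$, write a form as $\omega=\omega'+\omega''$, where $\omega'$ does not involve $dx_j$ and $\omega''$ is divisible by $dx_j$. For $\omega$ of degree $-1$ set
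$$\Phi_j(\omega)=\omega'+(1+d_{<j}\,\omega')^{-1}\,\omega''.$$
The inverse is a finite sum, because $d_{<j}\omega'$ is nilpotent. Define
$$\eta=\sum_af_a\,dt_a+\sum_at_a\,df_a\prod_{a'<a}(1+df_{a'}\,dt_{a'}),\qquad H_0=\Phi_n\cdots\Phi_3\Phi_2(\eta).$$
Write $W$ as a sum of terms $m$, one for each monomial $t_ax^\alpha$ occurring in it. For $r\ge1$ put
$$J_r=\sum_m dm\sum_{i_1<\dots<i_{2r}}d_{i_1}\cdots d_{i_{2r}}m .$$
The *twisting form* is
$$H=H_0+\sum_{r\ge2}u^{r-1}J_r\ \in\ \Omega[u].\tag{4}$$
It has degree $-1$ and begins as in (1).

We have $\sum_{i_1<\dots<i_{2r}} d_{i_1}\cdots d_{i_{2r}}m=m\,e_m$, where $e_m$ is a form with constant coefficients in the $dx_i/x_i$. Hence $J_r$ is closed, and $2J_r=d\sum m^2e_m$ is exact.

### 1.3 Maurer–Cartan elements

Let $K$ be one of $k[u]$, $k[u^{\pm1}]$, or $k=k[u]/u$. Complexes defined over $k[u]$ keep their names after base change to $K$. All $A_\infty$-algebras and their *morphisms* are $K$-linear and strictly unital.

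A *coefficient algebra* is a DG algebra $E=\bigoplus_{w\ge0}E^{(w)}$, graded by weight, with $E^{(0)}=K$ and each $E^{(w)}$ a finitely generated semifree complex. For an $A_\infty$-algebra $\mathcal B$ put $E\hat\otimes\mathcal B=\prod_wE^{(w)}\otimes_K\mathcal B$.

An element $\tau\in E\hat\otimes\mathcal B$ of degree $-1$ and positive weight has a *curvature* $\sum\pm m_i(\tau,\dots,\tau)$. For a DG algebra this is $D\tau+\tau^2$. The elements of curvature zero form the set $MC(E,\mathcal B)$. We write $\tau\sim\tau'$ if there is a $g$ of degree $0$, with weight zero component $1$, such that
$$\sum\pm m_i(\tau,\dots,\tau,g,\tau',\dots,\tau')=0.$$
For a DG algebra this equation reads $Dg+\tau g-g\tau'=0$. A morphism $F$ acts by $F(\tau)=\sum\pm F_i(\tau,\dots,\tau)$, and preserves $\sim$.

Let $N$ be a DG $E$-module on which the elements of positive weight act locally nilpotently. Then $z\mapsto\sum\pm m_i(\tau,\dots,\tau,z)$ is a differential on $N\otimes_K\mathcal B$, and we call the resulting complex $(N\otimes\mathcal B)_\tau$. A morphism $F$, or an element $g$ as above, induces a chain map of twisted complexes. Up to terms acting on $N$ through positive weight, this map is $1\otimes F_1$, respectively the identity.

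For a polynomial ring $R=k[x_1,\dots,x_n]$ put
$$DR(R)=(\Omega_R[u],ud),\qquad E_R=(\Omega_{k[\xi_1,\dots,\xi_n]}[u],ud),\qquad \kappa_R=d\sum\xi_jx_j .$$
Here $\xi_j$ has degree $-2$ and weight $1$, and $\kappa_R\in MC(E_R,DR(R))$. For $P=k[s_1,\dots,s_c]$ we write $t_a$ instead of $\xi_a$, so that $E_P\otimes DR(R)=(\Omega[u],ud)$.

**Lemma 1.4** (Folklore).

i) *A quasi-isomorphism $\mathcal B\to\mathcal B'$ induces a bijection on $MC/\!\sim$. So does a weight-preserving quasi-isomorphism of coefficient algebras.*

ii) *For every $\sigma\in MC(E_R,\mathcal B)$ there is a morphism $F:DR(R)\to\mathcal B$ with $F(\kappa_R)\sim\sigma$. If $F(\kappa_R)\sim F'(\kappa_R)$, then $F(\tau)\sim F'(\tau)$ for every $E$ and every $\tau\in MC(E,DR(R))$ with values in the augmentation ideal.*

*Both statements also hold for homogeneous elements and maps with respect to an auxiliary grading.*

*Proof.* Part i) is the Goldman–Millson theorem (compare [MR]), and its proof works over any ring. Maurer–Cartan elements are the objects of an $A_\infty$-category whose morphism complexes are $K\oplus\prod_{w>0}E^{(w)}\otimes\mathcal B$ with the twisted differentials above. A cycle with leading term $1$ is invertible up to homotopy. By the weight filtration, the given map induces quasi-isomorphisms of morphism complexes. This proves injectivity.

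For surjectivity, construct a preimage and an element $g$ weight by weight. The obstruction at each step is a cycle in the cone of the linear part of the map, and this cone is acyclic.

For ii), let $U$ be the dual of the reduced bar construction of $DR(R)$, taken separately in each polynomial degree. It is a coefficient algebra, and morphisms $DR(R)\to\mathcal B$ are the elements of $MC(U,\mathcal B)$. The element $\kappa_R$ defines a map $U\to E_R$. Modulo $u$ this is a quasi-isomorphism, because the Koszul complex of $k[x]\otimes\Lambda(dx)$ is a resolution of $k$. Over $k[u]$ each weight piece is bounded above, so the map is a quasi-isomorphism there as well.

By i), $MC(U,\mathcal B)/\!\sim\ \to MC(E_R,\mathcal B)/\!\sim$ is bijective. Finally, any $\tau$ as in the statement is the image of the universal element under a continuous map between the completions of $U$ and $E$. This map carries a relation $F\sim F'$ to a relation $F(\tau)\sim F'(\tau)$. ∎

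We shall define morphisms out of $DR(R)$ by formulas that take Maurer–Cartan elements to Maurer–Cartan elements, naturally in the not necessarily commutative algebra $E$. The morphism is the value of the formula on the universal element over $U$.

**Lemma 1.5.** *Let $K=k[u]$ or $k[u^{\pm1}]$. The set $MC(E_P,DR(R))$ consists of the closed forms of degree $-1$ and positive weight. Two of them with the same $1$-form component are equivalent if and only if their difference is $u\,d\theta$, with $\theta$ of degree $0$, positive weight and form degree $\ge2$.*

*Proof.* Odd forms have square zero, which gives the first assertion. An equivalence is a relation $\omega'-\omega=u\,g^{-1}dg$. Factor $g=g_0\prod(1+\theta_i)$, where $g_0$ has form degree $0$ and each $\theta_i$ is a function times a nonempty product of differentials of variables. Since $\theta_i^2=\theta_i\,d\theta_i=0$, we have
$$g^{-1}dg=g_0^{-1}dg_0+\sum d\theta_i .$$
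The first summand is the $1$-form component. Conversely, every $\theta$ is a sum of such $\theta_i$. ∎

## 2. The homology of polynomial maps

**Lemma 2.0** (Getzler–Jones). *For a commutative chain algebra $A$, the complex $CC(A)$ carries a natural $A_\infty$-structure whose reduction modulo $u$ is the DG algebra $C(A)$. It can be chosen so that the following holds. Let $E$ be commutative and let $\tau=\sum_je_jr_j+\mu\in E\hat\otimes CC(R)$ have degree $-1$, where the $e_j\in E$ are odd, $r_j\in R$, and $\mu$ involves only chains with leading entry $1$. Then the curvature of $\tau$ is*
$$D_E\tau+b\tau+u\Big(\prod_j\big(1+B(e_jr_j)\big)-1\Big).\tag{5}$$

*Proof.* By [GJ, §4] there is a natural structure with $m_1=b+uB$, with $m_2$ the shuffle product plus $uB_2$, and with $m_i=uB_i$ for $i\ge3$. The cyclic shuffle $B_i$ moves all entries of its arguments into bar positions behind a new leading entry $1$. It therefore vanishes when some argument has leading entry $1$, and $B_i(r_1,\dots,r_i)=\pm[r_1|\cdots|r_i]$.

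Put $z_j=B(e_jr_j)$. The contribution of $B_i$ to the curvature is $\epsilon_iu$ times the $i$-th concatenation power of $\sum z_j$, where $\epsilon_i=\pm1$ and $\epsilon_1=1$. For commutative $E$ this power is the $i$-th elementary symmetric function of the $z_j$ under the shuffle product, and $\tau^2=0$.

In the $A_\infty$-relation for $(r_1,\dots,r_i)$, the chain $r_1[r_2|\cdots|r_i]$ occurs twice: as the first face of $bB_i$, and in $r_1\cdot B_{i-1}(r_2,\dots,r_i)$. Comparing the two shows that $\epsilon_i/\epsilon_{i-1}$ is independent of $i$. Passing to the opposite $A_\infty$-algebra reverses this ratio, and changes neither $m_1$ nor the reduction modulo $u$. So we may take all $\epsilon_i=1$. ∎

**Proposition 2.1.** *The element*
$$\sigma_R=\sum_jx_j\,d\xi_j+\sum_j\xi_j[x_j]\prod_{i<j}(1+[x_i]\,d\xi_i)$$
*lies in $MC(E_R,CC(R))$. There is a quasi-isomorphism $\iota_R:DR(R)\to CC(R)$ that preserves the multidegree in the $x_j$ and satisfies $\iota_R(\kappa_R)\sim\sigma_R$. It remains a quasi-isomorphism modulo $u$.*

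*Proof.* Put $z_j=[x_j]\,d\xi_j=B(x_j\,d\xi_j)$. We have $b\sigma_R=0$ and
$$D_E\sigma_R=-u\sum_jz_j\prod_{i<j}(1+z_i)=-u\Big(\prod_j(1+z_j)-1\Big).$$
Thus (5) vanishes. Lemma 1.4 ii) now gives $\iota_R$.

Modulo $u$, the map induced by $\iota_R$ on homology is multiplicative. By the weight one component of $\sigma_R$, it sends $x_j$ to $x_j$ and $dx_j$ to $[x_j]$. So it agrees with the map induced by the antisymmetrization $\varepsilon:\Omega_R\to C(R)$, which is a quasi-isomorphism of DG algebras. Each multidegree is bounded above, so $\iota_R$ is also a quasi-isomorphism over $k[u]$. ∎

Regard $f$ as the map $P\to R$, $s_a\mapsto f_a$, and put $\tau_f=f_*\sigma_P\in MC(E_P,CC(R))$. Let $N$ be the $E_P$-module $(\Lambda(y)\otimes\Gamma(dy)[u],\,ud)$, with the action of 1.1.

**Proposition 2.2.** *There is an equivalence $(N\otimes CC(R))_{\tau_f}\to CC(A)$.*

*Proof.* Let $Q=P\otimes\Lambda(y)$, with $\partial y_a=s_a$, and grade it by total degree in $s$ and $y$. The unit $k[u]\to CC(Q)$ is a quasi-isomorphism. By Lemma 1.4 i) there is therefore a homogeneous $g$ giving $0\sim\sigma_P$ in $CC(Q)$. Push $g$ forward along $Q\to A$, and form the composite
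$$\chi:(N\otimes CC(R))_{\tau_f}\to(N\otimes CC(A))_{\tau_f}\xrightarrow{\ g\ }N\otimes CC(A)\to CC(A).$$
The last arrow is the augmentation of $N$. The weight $w$ component of $g$ has $y$-degree at most $w$, so $\chi$ is filtered.

Modulo $u$, the associated graded map is the composite
$$(N/u)\otimes C(R)\xrightarrow{g_0\otimes1}C(\Lambda(y))\otimes C(R)\to C(\Lambda(y)\otimes R).$$
The second arrow is the shuffle map, which is a quasi-isomorphism. The map $g_0$ comes from the terms of $g$ not involving $s$, and does not depend on $f$. It remains to show that $g_0$ is a quasi-isomorphism.

Take $R=P$ and $f=\mathrm{id}$, and work modulo $u$. The target of $\chi$ has homology $k$. So has the source, since its filtration by $y$-degree has as $E^1$ term the Koszul complex of $\Omega_P$. Hence the cone of $\chi$ is acyclic. In total degree $v$ it has a finite filtration whose layers are quasi-isomorphic to
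$$\operatorname{cone}(g_0)^{(w)}\otimes C(P)^{(v-w)},\qquad 0\le w\le v.$$
By induction on $v$ the layers with $w<v$ are acyclic. Therefore so is $\operatorname{cone}(g_0)^{(v)}$. ∎

For the rest of this section assume that $f(0)=0$. By Lemma 1.4 i) and Lemma 1.5 there is a closed form $H'$ over $k[u]$ with
$$\iota_R(H')\sim\tau_f.$$
By (3) it is a finite sum. If the $f_a$ are homogeneous for some grading of the variables, we choose $H'$ homogeneous.

**Proposition 2.3.** *The reduction of $H'$ modulo $u$ is $H_0$. In particular the $1$-form component of $H'$ is $dW$.*

*Proof.* We work over $K=k$, so that $DR(R)=\Omega_R$ has zero differential. We first express $\iota_R$ through $\varepsilon$, and then do the same for $\tau_f$.

Fix $j$. The operators $d_{<j}$ and $\tau\mapsto\tau''$ are derivations of $\Omega_R$. If $\tau$ is a Maurer–Cartan element with arbitrary coefficients, then $d_{<j}\tau$ and $\tau''$ are therefore cycles for $D+[\tau,-]$. Their product is a cycle, and has square zero because it is divisible by $dx_j$. Thus
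$$\Psi_j(\tau)=\tau+(d_{<j}\tau)\,\tau''$$
defines a morphism $\Omega_R\to\Omega_R$. For commutative coefficients it equals $\tau'+(1+d_{<j}\tau')\tau''$, so its inverse is $\Phi_j$. Put $\Psi=\Psi_2\Psi_3\cdots\Psi_n$.

To compute $\Psi(\kappa_R)$, write $z_i=dx_i\,d\xi_i$ and $z_{<j}=\sum_{i<j}z_i$. Suppose that $\tau=\sum x_i\,d\xi_i+\zeta$, where $\zeta$ does not involve the undifferentiated $x_i$. Then $\Psi_j$ performs on $\zeta$ the substitution $dx_j\mapsto(1+z_{<j})\,dx_j$. This substitution turns $1+z_{<j+1}$ into $(1+z_{<j})(1+z_j)$. Applying $\Psi_n,\dots,\Psi_2$ in turn, we obtain
$$\Psi(\kappa_R)=\sum_jx_j\,d\xi_j+\sum_j\xi_j\,dx_j\prod_{i<j}(1+z_i).$$
Hence $\varepsilon\Psi(\kappa_R)=\sigma_R\sim\iota_R(\kappa_R)$. By Lemma 1.4 ii),
$$\iota_R(H_0)\sim\varepsilon\Psi(H_0)=\varepsilon(\eta).$$

Next, $\tau_f$ is obtained from $\eta$ by replacing each $df_a$ by $[f_a]$, and $[f_a]$ is homologous to $\varepsilon(df_a)$. Consequently
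$$\varepsilon(\eta)-\tau_f=b\Big(\sum_at_a\theta_a+\sum_ie_i\rho_i\Big),$$
where $\theta_a\in C_2(R)$, $\rho_i\in C(R)$, and each $e_i$ is a monomial containing some $dt_a$. Thus $e_i^2=0$.

The shuffle algebra has Cartan's divided powers [Ca], and $b\gamma_r(\theta)=b\theta\cdot\gamma_{r-1}(\theta)$. (Over a torsion-free ring this identity follows from $\theta^r=r!\,\gamma_r(\theta)$, and the general case follows by base change.) The element
$$g=\prod_a\Big(\sum_{r\ge0}t_a^r\gamma_r(\theta_a)\Big)\prod_i(1+e_i\rho_i)$$
therefore satisfies $bg=(\varepsilon(\eta)-\tau_f)g$. So $\tau_f\sim\varepsilon(\eta)$.

It follows that $\iota_R(H')\sim\iota_R(H_0)$ modulo $u$, and hence $H'\sim H_0$ modulo $u$. In a commutative algebra with zero differential, equivalent elements are equal. The last assertion follows from (3). ∎

Now invert $u$. We say that a morphism $G:DR(P)\to DR(R)$ *represents* a map $\varphi:P\to R$ if $\iota_RG(\kappa_P)\sim\varphi_*\sigma_P$. By Lemma 1.4 ii) we then have
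$$\iota_RG(\tau)\sim\varphi_*\iota_P(\tau)\tag{10}$$
for every $\tau$ with values in the augmentation ideal. We write $\varphi^*$ for the usual map on forms.

**Lemma 2.4.** *Let $K=k[u^{\pm1}]$.*

i) *A homogeneous linear map $\varphi$ is represented by $\varphi^*$.*

ii) *Let $\varphi$ replace one variable $v$ by the product $v'v''$ of two new consecutive variables, and fix the others. Write $\tau=\alpha+dv\,\beta$, where $\alpha$ and $\beta$ do not involve $dv$. Then $\varphi$ is represented by*
$$G(\tau)=\varphi^*\tau+\varphi^*\big(v\,(\beta\,\partial_v\alpha+u\,\partial_v^{[2]}\alpha)\big)\,dv'\,dv'',$$
*where $\partial_v^{[2]}v^r=\binom r2v^{r-2}$.*

*Proof.* Let $H'$ be the form attached to $f=\varphi$. Decompose it by multidegree in all the variables, counting $z$ and $dz$ alike. Each component is closed. A closed component of degree exactly $1$ in some variable is exact, by contraction with the Euler field of that variable.

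i) A monomial of weight $w$ in $H'$ has degree $w$ in the $x_j$ and $dx_j$. By (3) its form degree is at least $2w-1$. So either all its $x$-factors or all its $t$-factors are differentials. In either case it has degree $1$ in some variable. Hence $H'-dW$ is exact. Since $dW=\varphi^*\kappa_P$, Lemma 1.5 applies.

ii) We first check that $G$ is a morphism. Let $D'$ be the total differential without its term $u\,dv\,\partial_v$, and put $\nabla=D'+[\alpha,-]$. The Maurer–Cartan equation for $\tau$ says that
$$D'\alpha+\alpha^2=0,\qquad\nabla\beta=u\,\partial_v\alpha.$$
Applying $\partial_v$ and $\partial_v^{[2]}$ to the first equation gives
$$\nabla\partial_v\alpha=0,\qquad\nabla\partial_v^{[2]}\alpha=-(\partial_v\alpha)^2.$$
Thus $\nabla(\beta\,\partial_v\alpha+u\,\partial_v^{[2]}\alpha)=0$. As $dv'dv''$ annihilates $dv'$ and $dv''$, the curvature of $G(\tau)$ vanishes. If $t$ is the variable dual to $v$, then
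$$G(\kappa_P)=dW+t\,dt\;v'v''\,dv'dv''.$$

Now consider a component of $H'$. By homogeneity, each fixed variable occurs in it with the same degree as its dual variable, and $t,v',v''$ occur with one common degree. Suppose that none of these degrees is $1$. Let $s$ be the number of fixed variables that occur, and let $e$ be $1$ or $0$ according as $t$ occurs or not.

The form degree is at most $3e+2s$. By (3) it is at least $4e+4s-1+2r$, where $r\ge0$ is the exponent of $u$. This forces $s=0$, $e=1$, $r=0$ and weight $2$. By Proposition 2.3 and (1), this component is $t\,dt\,v'v''dv'dv''$. Hence $H'-G(\kappa_P)$ is exact, and Lemma 1.5 applies again. ∎

**Proposition 2.5.** *The form $H'-dW-\sum_{r\ge1}u^{r-1}J_r$ is exact.*

*Proof.* Put $H^{\mathrm{per}}(f)=dW+\sum_{r\ge1}u^{r-1}J_r$. By Lemmas 1.4 and 1.5 it suffices to show that, over $k[u^{\pm1}]$,
$$\tau_f\sim\iota_R(H^{\mathrm{per}}(f)).\tag{11}$$
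Factor $f$ in three stages.

1. Map $P$ linearly to a polynomial ring with one variable for each term $m$ of $W$.
2. Split these variables by maps as in Lemma 2.4 ii), until each $m$ is a multiple of some $t_a$ times a product of distinct variables, as many as its degree in $x$. Different terms involve disjoint sets of variables.
3. Send the variables of each term to the appropriate $x_j$, in nondecreasing order of $j$. This map is linear.

After the first stage all $J_r$ vanish, and (11) holds by Lemma 2.4 i). The third stage preserves (11), by (10) and because it carries the forms $J_r$ of the second stage to those of $f$. It remains to treat one splitting $v\mapsto v'v''$. Only the term $m$ containing $v$ is affected.

Write $\theta_z=dz/z$, and let $\vartheta$ be the sum of the $\theta_z$ over all variables of $m$, including $t_a$. Let $e_i$ be the sum of the increasing products of $i$ of the $\theta_z$, with $t_a$ excluded, and put $Y=\sum_{r\ge1}u^{r-1}e_{2r}$. The contribution of $m$ to $H^{\mathrm{per}}$ is
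$$\tau=m\vartheta+m^2\vartheta Y.$$
Separate the terms containing $\theta_v$ by writing $\vartheta=\vartheta_0+\theta_v$ and $Y=Y_0+\theta_vY_1$. In the notation of Lemma 2.4 ii),
$$v\beta=m+m^2(Y_0-\vartheta_0Y_1),\qquad v\,\partial_v\alpha=\vartheta_0(m+2m^2Y_0),\qquad v^2\partial_v^{[2]}\alpha=m^2\vartheta_0Y_0 .$$
Omitting $\varphi^*$ from the notation, we get
$$G(\tau)=\tau+\vartheta\,\theta_{v'}\theta_{v''}\big(m^2(1+uY_0)+3m^3Y_0+2m^4Y_0^2\big).$$
After the splitting, $Y$ becomes $Y+\theta_{v'}\theta_{v''}(1+uY_0)$. So the term in $m^2$ is exactly the required change in $H^{\mathrm{per}}$.

The term in $m^3$ is $d(m^3\theta_{v'}\theta_{v''}Y_0)$. Since $Y_0$ is a sum of commuting monomials of square zero, $Y_0^2=2Z$ for an integral form $Z$ in the $\theta_z$. The term in $m^4$ is then $d(m^4\theta_{v'}\theta_{v''}Z)$. Both primitives are polynomial forms. Lemma 1.5 and (10) now give (11) after the splitting. ∎

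## 3. Complete intersections

**Theorem 3.0.** *Let $k$ be any commutative ring, let $f_1,\dots,f_c\in k[x_1,\dots,x_n]$, and let $A$ be the Koszul algebra. The form $H$ of (4) is closed, and there is an equivalence*
$$(M[u],\,ud+H)\longrightarrow CC(A).$$
*Thus $HC_*(A)$, $HC^-_*(A)$ and $HP_*(A)$ are the homology of $ud+H$ on $M[u^{-1}]$, $M[[u]]$ and $M((u))$ respectively. The spectral sequence $E'$ of [Co] is that of the filtered complex $(M[u^{-1}],ud+H)$.*

*Proof.* Assume first that $f(0)=0$, and write $H'=\sum u^rH'_r$. Proposition 2.3 gives $H'_0=H_0$. Proposition 2.5 shows that $H'_r-J_{r+1}$ is exact for $r\ge1$. Hence $H$ is closed, and $H'-H=u\,d\theta$ with $\theta\in\Omega[u]$ as in Lemma 1.5. So $H\sim H'$ over $k[u]$, and therefore
$$\iota_R(H)\sim\tau_f.$$
Adding constant terms to $f$ adds the same closed central element $\sum f_a(0)\,dt_a$ to $H$ and to $\tau_f$. This translation commutes with unital morphisms and preserves $\sim$. So the relation holds for all $f$.

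By 1.3 and Proposition 2.1 we obtain equivalences
$$(M[u],ud+H)=(N\otimes DR(R))_H\to(N\otimes CC(R))_{\iota_R(H)}\to(N\otimes CC(R))_{\tau_f}.$$
Compose them with that of Proposition 2.2. The remaining assertions follow from 1.0. ∎

**Corollary 3.1.** *If $2$ is invertible in $k$, or if $n\le3$, then $H$ may be replaced by $H_0$. That is, the mixed complex $(M,H_0,d)$ computes the Hochschild and cyclic homology of $A$.*

*Proof.* For $r\ge2$, the form $J_r$ is exact in the first case and zero in the second. Apply Lemma 1.5. ∎

**Corollary 3.2.** *For every $k$,*
$$HP_*(A)=H_*\Big(M((u)),\ \delta+ud+\sum_{r\ge1}u^{r-1}J_r\Big).$$
*Suppose that $2$ is invertible and $f$ is a regular sequence. Let $\hat\Omega$ be the de Rham complex of the divided power envelope of $(f)\subset R$, completed for the divided power filtration. Then $HP_m(A)\cong\bigoplus_iH^{2i-m}(\hat\Omega)$.*

*Proof.* By Propositions 2.3 and 2.5, $H-H^{\mathrm{per}}$ is exact. The element $g$ given by Lemma 1.5 is a unit of $\Omega[u^{\pm1}]$, and so acts invertibly on $M((u))$. This proves the first assertion.

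If $2$ is invertible, the $J_r$ can be removed in the same way. The map $y_a\mapsto0$, $\gamma_i(dy_a)\mapsto\gamma_i(-f_a)$ induces quasi-isomorphisms from the Hodge truncations of $(M,\delta+d)$ to those of the crystalline complex [Co, proof of Theorem 3.0]. Pass to the limit. ∎

The next result is a cyclic analogue of Gulliksen's finiteness theorem [Gu].

**Corollary 3.3.** *Let $k$ be a field of characteristic $p>0$, and let $f_1,\dots,f_n$ be a regular sequence in $k[x_1,\dots,x_n]$. The cyclic cohomology of $R/(f)$ is a finitely generated graded module over $k[u,t_1^p,\dots,t_n^p]$, with $u$ acting as the periodicity operator. Consequently*
$$(1-z^2)(1-z^{2p})^n\sum_m\dim_kHC_m(R/(f))\,z^m$$
*is a polynomial.*

*Proof.* The $t_a^p$ are closed, so they commute with $ud+H$. The graded dual $X$ of $M[u^{-1}]$ is therefore a complex of $k[u,t^p]$-modules. It is bounded below in cohomological degree, and $u$ acts injectively on it.

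The quotient $X/uX$ is dual to $(M,H_0)$. Filter the latter by the number of factors $dx_j$. The filtration is finite, and the associated graded differential is the Koszul differential. Its homology is $R/(f)\otimes\Lambda(dx)\otimes\Gamma(dy)$, whose dual is finitely generated over $k[t^p]$. Hence $H(X/uX)$ is finitely generated, and so is its submodule $H(X)/uH(X)$. Apply the graded Nakayama lemma. ∎

Finally we show that a correction to $dW$ is necessary. The proof combines van Kampen's crossing cocycle with the characteristic class of a lattice introduced by Charlap and Vasquez [CV].

**Proposition 3.4.** *Let $k=\mathbb Z[\lambda_{aj}:1\le a,j\le7]$, and let $f$ be the regular sequence $f_a=\sum_j\lambda_{aj}x_j$. Then $(M[u^{-1}],ud+H)$ and $(M[u^{-1}],ud+\delta)$ are not filtered quasi-isomorphic over $k$.*

*Proof.* Suppose they are. The associated graded complexes are free and have zero differential, so there is a filtered isomorphism. After composing with an automorphism of the second complex, we may assume that its leading term is the identity. Its next term is a $k$-linear null-homotopy, for $ud+\delta$, of the $3$-form component $H^{(3)}$ of $H$. We may take the homotopy homogeneous for the multigrading in which $\deg\lambda_{aj}=\deg y_a-\deg x_j$.

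*Translation into cochains.* Pass to the subquotient spanned by the monomials involving exactly four of the variables $y_a,x_j$, each to degree one. Let $\mathcal G$ be the complete bipartite graph on the $y_a$ and the $x_j$. Let $\mathcal D\subset\mathcal G^4$ be the union of the products of four pairwise disjoint closed cells. The symmetric group $\Sigma_4$ acts freely on $\mathcal D$.

Write $dv=e_vv$. The monomials on a given set of four variables span a copy of $\Lambda(\mathbb Z^4)[u^{-1}]$, on which $d$ is multiplication by $\beta=\sum e_v$. Its homology is $\Lambda L$, where $L=\mathbb Z^4/\beta$.

The summand $\lambda_{aj}d(t_ax_j)$ of $\delta$ moves one of the four points along the edge $y_ax_j$. More generally, the coefficients of a homogeneous $k$-linear map are products of the $\lambda_{aj}$ along disjoint edges, and so are indexed by the cubes of $\mathcal D/\Sigma_4$. Homogeneous maps thus form the complex of equivariant cubical cochains on $\mathcal D$, with values in the endomorphisms of $\Lambda(\mathbb Z^4)[u^{-1}]$. Take the component from $L$ to $\Lambda^2L$ in homology. Then $H^{(3)}$ gives an equivariant $2$-cocycle $\omega_2$ with values in $\operatorname{Hom}(L,\Lambda^2L)$, and by assumption $\omega_2=\Delta h$ for an equivariant cochain $h$. Here $\Delta$ is the coboundary.

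By (1), on our subquotient
$$H^{(3)}=\sum_{a>a',\ i<j}\lambda_{ai}\lambda_{a'j}\;d(t_at_{a'})\,dx_i\,dx_j .$$
For labels $P\neq Q$ in $\{1,2,3,4\}$ put $\nu_{PQ}(v)=v_Pe_Pe_Q$. Consider a square in which $P$ moves along $y_ax_i$ and $Q$ along $y_{a'}x_j$, with $a>a'$, oriented by listing $P$ first. Up to a global sign, $\omega_2$ takes on it the value $\nu_{PQ}+\nu_{QP}$ if $i<j$, and $0$ otherwise.

*A primitive defined on $\mathbb Z^4$.* Order the vertices by $y_7<\dots<y_1<x_1<\dots<x_7$. Let $s_{PQ}$ be the $0$-cochain equal to $1$ when $P$ precedes $Q$, and to $0$ otherwise. Let $h_{PQ}$ be the part of $\Delta s_{PQ}$ supported on the edges along which $P$ moves. Then $\Delta s_{PQ}=h_{PQ}-h_{QP}$. On the square above, $\Delta h_{PQ}=\Delta h_{QP}$ is $\pm1$ if $i<j$, with a uniform sign, and is $0$ otherwise. It vanishes on the squares in which $P$ or $Q$ is fixed.

Thus $h_1=\sum h_{PQ}\nu_{PQ}$ is an equivariant cochain with values in $\operatorname{Hom}(\mathbb Z^4,\Lambda^2L)$, and
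$$\Delta h_1=\pm\omega_2,\qquad 2h_1(\beta)=\Delta\omega_0,\qquad\text{where }\ \omega_0=\sum_{P\ne Q}s_{PQ}\,e_Pe_Q .$$
So $z=h_1\mp h$ is an equivariant cocycle with $2z(\beta)=\Delta\omega_0$.

*The homology of $\mathcal D$ in degrees $0$ and $1$.* Replace each factor $C_*(\mathcal G)$ by the cone of the inclusion of the empty cell in the augmented chain complex. This gives a complex quasi-isomorphic to $C_*(\mathcal D)$, filtered by the subsets $I\subset\{1,2,3,4\}$. The layer of $I$ is a shifted tensor square of the augmented chain complex of the $|I|\times7$ chessboard complex.

The $r\times n$ chessboard complex has reduced homology only in its top degree when $n\ge2r-1$ [BLVZ]. Hence the layer of $I$ has homology only in degree $|I|$. The differentials enlarge $I$ and lower the degree, so they vanish. Therefore $\mathcal D$ is connected, and $H_1(\mathcal D)=H_1(\mathcal G)^4$, with $\Sigma_4$ permuting the summands.

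*The contradiction.* Let $V\subset\Sigma_4$ be the normal four-group, and put $\mathrm{Nm}=\sum_{g\in V}g$. The cocycle $z_1=z(e_1)$ has values in $\Lambda^2L$, and $2\,\mathrm{Nm}\,z_1=\Delta\omega_0$. The $V$-module $H^1(\mathcal D;\Lambda^2L)$ is torsion-free and induced, by the preceding paragraph. So the class of $z_1$ is killed by $\mathrm{Nm}$, and
$$z_1=\sum_{g\in V}(g-1)z_g+\Delta\rho$$
for some cocycles $z_g$ and some $0$-cochain $\rho$.

It follows that $\omega_0-2\,\mathrm{Nm}\,\rho$ is constant, with value in $(\Lambda^2L)^V$. This group is zero, since $L\otimes\mathbb Q$ is the sum of the three nontrivial characters of $V$. Thus $\omega_0$ is divisible by $2$. But at a vertex where the labels are in increasing order, its value is $e_1e_2+e_1e_3+e_2e_3$, which is not divisible by $2$ in $\Lambda^2L$. ∎

**Remark 3.5.** The relation $\iota_R(H)\sim\tau_f$ can be applied to modules other than $N$. For $c=1$, take $k[t,u]/(t^m)$ with $dt$ acting as zero. The twisted complex of $CC(R)$ then has differential $b+uB+t[f]$. This is the cyclic complex of $R$ with curvature $tf$, taken modulo $t^m$. It is therefore computed by $(\Omega_R[t,u]/(t^m),\ ud+H|_{dt=0})$ over any ground ring.

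## References

[A] B. Antieau, *Periodic cyclic homology and derived de Rham cohomology*, Ann. K-Theory **4** (2019), 505–519.

[ABM] B. Antieau, B. Bhatt and A. Mathew, *Counterexamples to Hochschild–Kostant–Rosenberg in characteristic $p$*, Forum Math. Sigma **9** (2021), e49.

[BLVZ] A. Björner, L. Lovász, S. Vrećica and R. Živaljević, *Chessboard complexes and matching complexes*, J. London Math. Soc. **49** (1994), 25–39.

[BMS] B. Bhatt, M. Morrow and P. Scholze, *Topological Hochschild homology and integral $p$-adic Hodge theory*, Publ. Math. IHÉS **129** (2019), 199–310.

[BuV] D. Burghelea and M. Vigué-Poirrier, *Cyclic homology of commutative algebras I*, Lecture Notes in Math. **1318**, Springer, 1988, 51–72.

[BW] M. K. Brown and M. E. Walker, *Dévissage for periodic cyclic homology of complete intersections*, arXiv:2307.14261.

[Ca] H. Cartan, *Puissances divisées*, Séminaire Cartan 1954–55, Exposé 7.

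[CGG] G. Cortiñas, J. A. Guccione and J. J. Guccione, *Decomposition of the Hochschild and cyclic homology of commutative differential graded algebras*, J. Pure Appl. Algebra **83** (1992), 219–235.

[Co] G. Cortiñas, *On the cyclic homology of commutative algebras over arbitrary ground rings*, arXiv:math/0001145.

[CV] L. S. Charlap and A. T. Vasquez, *The cohomology of group extensions*, Trans. Amer. Math. Soc. **124** (1966), 24–40.

[E] A. I. Efimov, *Cyclic homology of categories of matrix factorizations*, arXiv:1212.2859.

[FT] B. Feigin and B. Tsygan, *Additive $K$-theory and crystalline cohomology*, Funct. Anal. Appl. **19** (1985), 124–132.

[GG] J. A. Guccione and J. J. Guccione, *Hochschild homology of complete intersections*, J. Pure Appl. Algebra **74** (1991), 159–176.

[GJ] E. Getzler and J. D. S. Jones, *$A_\infty$-algebras and the cyclic bar complex*, Illinois J. Math. **34** (1990), 256–283.

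[Gu] T. H. Gulliksen, *A change of ring theorem with applications to Poincaré series and intersection multiplicity*, Math. Scand. **34** (1974), 167–183.

[L] M. Larsen, *Filtrations, mixed complexes, and cyclic homology in mixed characteristic*, K-Theory **9** (1995), 173–198.

[LL] M. Larsen and A. Lindenstrauss, *Cyclic homology of Dedekind domains*, K-Theory **6** (1992), 301–334.

[Ma] K. Matsumoto, *Degeneration theorems of Connes and Feigin–Tsygan type in mixed characteristic, with $q$-analogues*, arXiv:2605.14286.

[MR] A. Milham and C. L. Rogers, *On the Goldman–Millson theorem for $A_\infty$-algebras in arbitrary characteristic*, arXiv:2205.13099.
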